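\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand\Cpx{{\mathbf C}}
\newcommand\Reals{{\mathbf R}}
\newcommand\Ints{{\mathbf Z}}
\newcommand\Wc{{\mathcal W}}
\newcommand\Cc{{\mathcal C}}
\newcommand\Kc{{\mathcal K}}
\newcommand{\vp}{\varepsilon}

\begin{document}

\title[Bogoljubov crossed products]{The Cowling--Haagerup constant of Bogoljubov crossed products}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
An orthogonal representation of a discrete group $G$ induces an action on the $q$--Gaussian algebra $M_q$ of the underlying Hilbert space. We prove that
\[\Lambda(M_q\rtimes G)=\Lambda(G)\]
for every countable group, every representation and every $q\in(-1,1)$. The formula also holds for $q$--Araki--Woods algebras and for the corresponding $C^*$--algebras. The proof gives a characterization of the complete metric approximation property for reduced crossed products with an invariant state, and shows that weak amenability is preserved by a class of group extensions acting on trees and cube complexes.
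\end{abstract}

\maketitle

\section{Introduction}

The Cowling--Haagerup constant $\Lambda(A)$ of a $C^*$--algebra $A$ is the infimum of the numbers $C$ for which the identity map of $A$ is a point--norm limit of finite rank maps $T$ with $\|T\|_{cb}\le C$. For a von Neumann algebra one uses normal maps and point--weak$^*$ limits. The conditions $\Lambda(A)<\infty$ and $\Lambda(A)=1$ are the \emph{completely bounded} and the \emph{complete metric approximation properties}. For a discrete group $G$, the algebras $C^*_r(G)$ and $L(G)$ have the same constant $\Lambda(G)$, and $G$ is called \emph{weakly amenable} when this is finite, \cite{CH}, \cite[Section 12.3]{BO}. All groups in this paper are countable and discrete.

A crossed product by an amenable group has the same constant as its coefficient algebra, \cite{AD,SS}. For weakly amenable groups the situation is very different. Ozawa \cite{O2}, extending work with Popa \cite{OP}, showed that $\Ints\wr G$ is never weakly amenable when $G$ is nonamenable. Thus the Gaussian action associated to the regular representation of such a group has a crossed product with infinite constant. This leaves the problem of what happens for the free analogues of Gaussian actions, the \emph{free Bogoljubov actions} on free group factors, and for their $q$--deformations.

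The crossed products by free Bogoljubov actions of amenable groups have constant $1$, a fact used by Houdayer and Shlyakhtenko \cite{HS} to construct strongly solid factors. Houdayer \cite{Ho} studied these algebras for arbitrary groups, and obtained approximation properties when the representation is a direct sum of finite dimensional ones. In that case there are finite rank approximations which commute with the action. For the regular representation the crossed product is $L(\Ints*G)$, which has constant $1$ when $G$ does, by a theorem of Ricard and Xu \cite{RX}. To our knowledge the case of a general representation has remained open, even when $G$ is a free group. We settle it in Theorem~\ref{main}, by showing that the constant is always $\Lambda(G)$.

Here is the construction, in the generality of Hiai \cite{Hi}. Fix $q\in(-1,1)$, a separable real Hilbert space $H_\Reals$, and a strongly continuous one--parameter orthogonal group $(U_t)$ on $H_\Reals$. Write $U_t=R^{it}$ on the complexification $H_\Cpx$, and let $H$ be the completion of $H_\Cpx$ for the inner product $\langle 2R(1+R)^{-1}\xi,\eta\rangle$. The norm on $H_\Reals$ is unchanged. The $q$--Fock space is the completion of $\Cpx\Omega\oplus\bigoplus_{k\ge1}H^{\odot k}$ for
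\[
\langle\xi_1\otimes\cdots\otimes\xi_k,\eta_1\otimes\cdots\otimes\eta_l\rangle
=\delta_{kl}\sum_{\tau\in S_k}q^{\operatorname{inv}(\tau)}\prod_{j=1}^k\langle\xi_j,\eta_{\tau(j)}\rangle_H,
\]
where $\operatorname{inv}(\tau)$ is the number of inversions. With $\ell(\xi)$ the left creation operator, put $s(\xi)=\ell(\xi)+\ell(\xi)^*$ for $\xi\in H_\Reals$. These operators generate a unital $C^*$--algebra $A_q$ and a von Neumann algebra $M_q$, the \emph{$q$--Araki--Woods algebra}. When $(U_t)$ is trivial this is the $q$--Gaussian algebra of \cite{BKS}, and if also $q=0$ it is the von Neumann algebra of a free group. An orthogonal representation $\pi$ of $G$ on $H_\Reals$ which commutes with $(U_t)$ extends to a unitary representation on $H$. It induces the \emph{Bogoljubov action}
\[
\sigma_g(s(\xi))=s(\pi(g)\xi),\qquad g\in G,\ \xi\in H_\Reals,
\]
which preserves the vacuum state.

Our method is to replace exact equivariance of the finite rank maps by asymptotic equivariance in the completely bounded norm. Theorems~\ref{thm:patch} and~\ref{thm:crit} show that this is sufficient, and that it is necessary for constant $1$. We obtain such maps on $M_q$ by inserting a quasi--central approximate identity into the approximations of Houdayer and Ricard \cite{HR} and of Avsec, Brannan and Wasilewski \cite{ABW}, which go back to Haagerup \cite{Ha}. The same argument applies to group extensions. Theorem~\ref{thm:cube} gives $\Lambda(G)\le\Lambda(G/N)$ whenever $G$ acts on a tree on which the normal subgroup $N$ has finite stabilizers, together with a version for cube complexes.

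\section{Results}

The \emph{Schur norm} $\|\kappa\|_S$ of a kernel $\kappa$ on a set is the infimum of the numbers $\sup_x\|\eta_x\|\sup_y\|\xi_y\|$ over all Hilbert space factorizations $\kappa(x,y)=\langle\xi_y,\eta_x\rangle$. It equals both the norm and the completely bounded norm of entrywise multiplication by $\kappa$. For a function $\phi$ on $G$, let $\|\phi\|_{B_2}$ be the Schur norm of $(a,b)\mapsto\phi(a^{-1}b)$. Then $\Lambda(G)$ is the infimum of the $C$ for which $1$ is a pointwise limit of finitely supported functions with $\|\phi\|_{B_2}\le C$, \cite[Section 12.3 and Appendix D]{BO}.

Weakly amenable groups are exact, \cite[Section 12.4]{BO}. We will use exactness of a group $Q$ in the form of property A, \cite{O1}, \cite[Chapter 5]{BO}: given a finite set $K\subseteq Q$ and $\delta>0$, there are a finite set $S\subseteq Q$ and nonnegative unit vectors $\zeta_a\in\ell^2(Q)$, $a\in Q$, such that
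\begin{equation}\label{eq:A}
\operatorname{supp}\zeta_a\subseteq aS,\qquad\text{and}\qquad 1-\langle\zeta_a,\zeta_b\rangle\le\delta\quad\text{when }a^{-1}b\in K.
\end{equation}

The first theorem says that a slowly varying family of maps may be applied to the rows of a band matrix at almost the same cost as a single map. We patch the maps together along an almost central partition of unity, which costs the maximum of their norms rather than the sum. Dykema and Smith \cite[Theorem 1]{DS} used this device, with a partition into two pieces, for extensions of $C^*$--algebras.

\begin{thm}\label{thm:patch}
Let $Q$ be an exact group, let $\phi$ be a finitely supported function on $Q$, and let $C,\vp>0$. There are a finite set $S\subseteq Q$ and $\delta>0$ with the following property. Suppose that $A$ is a $C^*$--algebra and that the linear maps $T_a\colon A\to A$ satisfy
\begin{equation}\label{eq:slow}
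\|T_a\|_{cb}\le C,\qquad\|T_a-T_{as}\|_{cb}\le\delta,\qquad a\in Q,\ s\in S.
\end{equation}
Then, for all $a_1,\ldots,a_m\in Q$, not necessarily distinct, and all $x=[x_{ij}]\in{\mathbb M}_m(A)$,
\begin{equation}\label{eq:patch}
\bigl\|\,[\phi(a_i^{-1}a_j)\,T_{a_i}(x_{ij})]\,\bigr\|\le(C\|\phi\|_{B_2}+\vp)\|x\|.
\end{equation}
\end{thm}

\begin{proof}
Let $K$ be the support of $\phi$, and choose $\delta>0$ with
\[
(C+1)\,\delta\sum_{k\in K}|\phi(k)|\le\vp.
\]
Take $S$ and $(\zeta_a)$ as in \eqref{eq:A}. For $c\in Q$, let $D_c$ be the scalar diagonal matrix with entries $\zeta_{a_1}(c),\ldots,\zeta_{a_m}(c)$. Only finitely many of these are nonzero, and $\sum_cD_c^2=1$. The matrix
\[
y=\sum_{c\in Q}D_c\,[T_c(x_{ij})]\,D_c
\]
is therefore the product of a row contraction, a block diagonal matrix of norm at most $C\|x\|$, and a column contraction. Hence
\begin{equation}\label{eq:mainterm}
\bigl\|\,[\phi(a_i^{-1}a_j)\,y_{ij}]\,\bigr\|\le C\|\phi\|_{B_2}\|x\|.
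\end{equation}

We have $T_{a_i}(x_{ij})-y_{ij}=\Delta_{a_i,a_j}(x_{ij})$, where
\[
\Delta_{a,b}=(1-\langle\zeta_a,\zeta_b\rangle)T_a+\sum_{c\in aS}\zeta_a(c)\zeta_b(c)(T_a-T_c).
\]
By \eqref{eq:A} and \eqref{eq:slow}, $\|\Delta_{a,b}\|_{cb}\le(C+1)\delta$ when $a^{-1}b\in K$.

Put $I_a=\{i\colon a_i=a\}$ and fix $k\in K$. The positions $(i,j)$ with $a_i^{-1}a_j=k$ form the rectangular blocks $I_a\times I_{ak}$, and no two of these blocks share a row or a column. On each block a single map $\Delta_{a,ak}$ is applied to a submatrix of $x$. So the part of $[\Delta_{a_i,a_j}(x_{ij})]$ in these positions has norm at most $(C+1)\delta\|x\|$. Summing over $k$, we find that
\[
\bigl\|\,[\phi(a_i^{-1}a_j)\,\Delta_{a_i,a_j}(x_{ij})]\,\bigr\|\le\vp\|x\|.
\]
Together with \eqref{eq:mainterm}, this proves \eqref{eq:patch}.
\end{proof}

For an action $\alpha$ of $G$ on a $C^*$--algebra $A$, let $\Lambda(A,\alpha)$ be the infimum of the $C$ for which there is a net of finite rank maps $T_i\colon A\to A$, converging to the identity in the point--norm topology, with
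\[
\|T_i\|_{cb}\le C\qquad\text{and}\qquad\lim_i\|\alpha_gT_i\alpha_g^{-1}-T_i\|_{cb}=0,\quad g\in G.
\]
For a von Neumann algebra we again use normal maps and the point--weak$^*$ topology. The symbol $A\rtimes G$ denotes the reduced crossed product or the von Neumann crossed product, as appropriate. McKee \cite{Mc} has described the completely bounded approximation property of reduced crossed products by multipliers of the dynamical system. The conditions in the next theorem concern the group and the action separately.

\begin{thm}\label{thm:crit}
Let $\alpha$ be an action of $G$ on a unital $C^*$--algebra or a von Neumann algebra $A$.
\begin{itemize}
\item[(i)] $\Lambda(A\rtimes G)\le\Lambda(G)\,\Lambda(A,\alpha)$.
\item[(ii)] If $A$ has an invariant state, normal in the von Neumann case, then $\Lambda(G)\le\Lambda(A\rtimes G)$.
\item[(iii)] In the $C^*$--case, if $A$ has an invariant state, then $\Lambda(A\rtimes G)=1$ if and only if $\Lambda(G)=\Lambda(A,\alpha)=1$.
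\end{itemize}
\end{thm}

\begin{proof}
Write $u_g$ for the canonical unitaries, ${\mathbb E}$ for the conditional expectation onto $A$, and $x_g={\mathbb E}(xu_g^*)$ for the Fourier coefficients of $x\in A\rtimes G$. In the regular representation, $x$ is the matrix over $A$ with entries
\begin{equation}\label{eq:matrix}
x(a,b)=\alpha_a(x_{a^{-1}b}),\qquad a,b\in G.
\end{equation}

(i) We may assume that the right hand side is finite, so that $G$ is exact. Fix $C>\Lambda(A,\alpha)$, $C'>\Lambda(G)$ and $\vp>0$, and let $(T_i)$ be a net as above with bound $C$. For a finitely supported function $\phi$ with $\|\phi\|_{B_2}\le C'$, define
\[
\Phi_{\phi,i}(x)=\sum_{g\in G}\phi(g)T_i(x_g)u_g,\qquad x\in A\rtimes G.
\]
This map has finite rank, and is normal in the von Neumann case. By \eqref{eq:matrix},
\[
\Phi_{\phi,i}(x)(a,b)=\phi(a^{-1}b)\,T_{i,a}(x(a,b)),\qquad\text{where }T_{i,a}=\alpha_aT_i\alpha_a^{-1}.
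\]
The number $\|T_{i,a}-T_{i,as}\|_{cb}=\|T_i-\alpha_sT_i\alpha_s^{-1}\|_{cb}$ is independent of $a$. Thus, once $\phi$ is fixed, \eqref{eq:slow} holds for all sufficiently large $i$. Apply Theorem~\ref{thm:patch} to the finite corners of \eqref{eq:matrix}. Since repetitions among the indices are allowed, it also applies to matrices over $A\rtimes G$, and gives
\begin{equation}\label{eq:Phi}
\|\Phi_{\phi,i}\|_{cb}\le CC'+\vp
\end{equation}
for these $i$.

Choosing first $\phi$ and then $i$, we get a net of maps $\Phi$ which satisfy \eqref{eq:Phi} and for which $\Phi(x)_g=\phi(g)T_i(x_g)$ tends to $x_g$ for all $x$ and $g$. In the $C^*$--case, $\Phi(x)\to x$ in norm when $x$ has finitely many nonzero coefficients, and so for all $x$ by \eqref{eq:Phi}. In the von Neumann case, the functionals $x\mapsto\omega(x_g)$, with $\omega\in A_*$ and $g\in G$, separate points. They therefore span a norm dense subspace of the predual, and \eqref{eq:Phi} gives $\Phi(x)\to x$ weak$^*$. This proves (i).

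(ii) Applying the invariant state to each entry in \eqref{eq:matrix} gives a conditional expectation onto $C^*_r(G)$, or a normal one onto $L(G)$. Compose the approximating maps with it.

(iii) By (i) and (ii), it remains to show that $\Lambda(A\rtimes G)=1$ implies $\Lambda(A,\alpha)=1$. This is an approximate multiplicative domain argument, in the spirit of \cite{OP}. Let $S\subseteq G$ be a finite set containing the identity, let $F\subseteq A$ be finite, and let $\delta>0$. Choose a finite rank complete contraction $\Phi$ on $A\rtimes G$ which moves each element of $F\cup\{u_g\colon g\in S\}$ by at most $\delta$. By the factorization theorem for completely bounded maps, \cite[Appendix B]{BO}, we may write $\Phi(x)=V_1^*\rho(x)V_2$, with $\rho$ a unital representation and $V_1,V_2$ contractions. For $g\in S$,
\[
(\rho(u_g)V_2-V_1u_g)^*(\rho(u_g)V_2-V_1u_g)\le2-2\operatorname{Re}\bigl(u_g^*\Phi(u_g)\bigr)\le2\delta.
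\]
Taking $g$ to be the identity gives $\|V_1-V_2\|\le\sqrt{2\delta}$, and so
\[
\|\rho(u_g)V_j-V_ju_g\|\le2\sqrt{2\delta},\qquad g\in S,\ j=1,2.
\]
Consequently $x\mapsto\Phi(u_g^*xu_g)-u_g^*\Phi(x)u_g$ has completely bounded norm at most $4\sqrt{2\delta}$. The map $T={\mathbb E}\circ\Phi|_A$ is then a finite rank complete contraction which moves the elements of $F$ by at most $\delta$ and satisfies $\|\alpha_gT\alpha_g^{-1}-T\|_{cb}\le4\sqrt{2\delta}$ for $g\in S$.
\end{proof}

To apply this criterion we need two elementary facts. The first is the convexity argument behind the quasi--central approximate identities of \cite{AP,Ar}. The second will carry asymptotic invariance from a Hilbert space to words of bounded length over it.

\begin{prop}\label{prop:qc}
Let $\pi$ be a unitary representation of a group $G$ on a Hilbert space $\Kc$, and let $\Cc$ be a convex set of finite rank contractions on $\Kc$ whose strong closure contains $1$. Then there is a net $(T_i)$ in $\Cc$ such that $T_i\to1$ strongly and
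\[
\lim_i\|\pi(g)T_i\pi(g)^*-T_i\|=0,\qquad g\in G.
\]
\end{prop}

\begin{proof}
Fix a finite set $S\subseteq G$, and let $\Cc'$ be the intersection of $\Cc$ with a convex strong neighborhood of $1$. As $T$ tends strongly to $1$ in $\Cc'$, the compact operators $\pi(g)T\pi(g)^*-T$ stay bounded and tend strongly to $0$. They therefore tend to $0$ in the weak topology of the space of compact operators, whose dual is the trace class. By the Hahn--Banach theorem, $0$ is in the norm closure of the convex set of tuples $(\pi(g)T\pi(g)^*-T)_{g\in S}$, $T\in\Cc'$.
\end{proof}

\begin{prop}\label{prop:poly}
Let $p\colon E\to F$ be a map between real normed spaces, and let $k\ge0$ be an integer. Suppose that $\|p(x)\|\le L\|x\|^k$ for all $x$, and that $t\mapsto p(x+ty)$ is a polynomial of degree at most $k$ for all $x,y\in E$. Then
\[
\|p(x)-p(y)\|\le k^23^kL\,\|x-y\|,\qquad\|x\|,\|y\|\le1.
\]
\end{prop}

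\begin{proof}
Let $d=\|x-y\|$, which we may assume lies in $(0,2]$. The polynomial $h(t)=p(x+2t(y-x)/d)$ is bounded by $3^kL$ on $[-1,1]$. Markov's inequality, applied after composing with real linear functionals, bounds $h'$ by $k^23^kL$ on this interval. Now use $p(x)=h(0)$ and $p(y)=h(d/2)$.
\end{proof}

We next record what we need about $M_q$. The vector $\Omega$ is cyclic and separating, \cite{Hi}. For $\xi\in H_\Cpx^{\odot k}$ there is a unique $W(\xi)\in M_q$ with $W(\xi)\Omega=\xi$, called a \emph{Wick word} of length $k$. The Wick words span the unital algebra generated by the operators $s(\eta)$. For $\xi_1,\ldots,\xi_k\in H_\Reals$, the word $W(\xi_1\otimes\cdots\otimes\xi_k)$ is a universal polynomial in the $s(\xi_j)$ and the inner products $\langle\xi_i,\xi_j\rangle_H$, so it is a norm continuous function of $\xi_1,\ldots,\xi_k$.

Let $E$ be the real normed space of bounded operators $T$ on $H$ with $TH_\Reals\subseteq H_\Reals$. The following results are known.
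\begin{itemize}
\item[(a)] For each contraction $T\in E$ there is a normal unital completely positive map $\Gamma(T)$ on $M_q$ such that $\Gamma(T)W(\xi)=W(T^{\otimes k}\xi)$ for $\xi\in H_\Cpx^{\odot k}$. See \cite{BKS} for trivial $(U_t)$, \cite{HR} for $q=0$, and \cite{W1} in general.
\item[(b)] There are normal maps $P_k$ on $M_q$ which fix the Wick words of length $k$, annihilate those of other lengths, and satisfy $\|P_k\|_{cb}\le c(k+1)^2$ for a constant $c$ depending only on $q$. For trivial $(U_t)$ this is due to Avsec \cite{Av}, and a linear bound is proved in \cite{W2}. The general case follows by the transference theorem of \cite{ABW}.
\item[(c)] The identity of $H$ is a strong limit of finite rank contractions in $E$, \cite[Proposition 3.17]{HR}. This is obvious for trivial $(U_t)$.
\end{itemize}

\begin{thm}\label{main}
Let $-1<q<1$, and let $\pi$ be any orthogonal representation of a countable group $G$ on $H_\Reals$ which commutes with $(U_t)$. The crossed products by the Bogoljubov action satisfy
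\[
\Lambda(A_q\rtimes G)=\Lambda(M_q\rtimes G)=\Lambda(G).
\]
\end{thm}

\begin{proof}
The vacuum state is invariant, so by Theorem~\ref{thm:crit} it is enough to prove that $\Lambda(A_q,\sigma)=\Lambda(M_q,\sigma)=1$.

For $T\in E$ and $k\ge0$, let $p_k(T)$ be the normal map on $M_q$ which sends $W(\xi)$ to $W(T^{\otimes k}\xi)$ when $\xi\in H_\Cpx^{\odot k}$, and annihilates the Wick words of other lengths. It equals $\Gamma(T)P_k$ when $T$ is a contraction, and is obtained by scaling otherwise. By (a) and (b),
\begin{equation}\label{eq:pk}
\|p_k(T)\|_{cb}\le c(k+1)^2\|T\|^k.
\end{equation}
On each Wick word, $t\mapsto p_k(T+tT')$ is a polynomial of degree at most $k$, so it agrees with its Lagrange interpolant at $k+1$ fixed points. By normality the two agree on all of $M_q$. Proposition~\ref{prop:poly} now shows that $p_k$ is Lipschitz from the unit ball of $E$ to the completely bounded maps on $M_q$. Evaluation on Wick words also gives
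\begin{equation}\label{eq:equiv}
\sigma_g\,p_k(T)\,\sigma_g^{-1}=p_k(\pi(g)T\pi(g)^*),\qquad g\in G.
\end{equation}

Fix $\vp>0$. For each $r\in(0,1)$, choose an integer $n(r)\ge(1-r)^{-1}$ such that $c\sum_{k>n(r)}r^k(k+1)^2\le\vp$. For a finite rank contraction $T\in E$, put
\[
\Theta_{r,T}=\sum_{k=0}^{n(r)}r^kp_k(T).
\]
This map is normal. Its range lies in the finite dimensional subspace of $A_q$ spanned by the Wick words of length at most $n(r)$ over $TH_\Cpx$. By \eqref{eq:pk}, the full series $\sum_{k\ge0}r^kp_k(T)$ converges in the completely bounded norm, and its sum is the complete contraction $\Gamma(rT)$. Hence
\begin{equation}\label{eq:Theta}
\|\Theta_{r,T}\|_{cb}\le1+\vp.
\end{equation}
From \eqref{eq:equiv} and the Lipschitz property, there is a constant $L_r$, independent of $T$ and $g$, such that
\begin{equation}\label{eq:Lip}
\|\sigma_g\Theta_{r,T}\sigma_g^{-1}-\Theta_{r,T}\|_{cb}\le L_r\|\pi(g)T\pi(g)^*-T\|.
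\end{equation}

By (c), Proposition~\ref{prop:qc} applies to the set of finite rank contractions in $E$. Choosing first $r$ and then $T$, we obtain a net of pairs $(r,T)$ along which $r\to1$, $T\to1$ strongly, and the right hand side of \eqref{eq:Lip} tends to $0$ for every $g$.

It remains to check that $\Theta_{r,T}$ tends to the identity along this net. If $\xi_1,\ldots,\xi_k\in H_\Reals$, then eventually
\[
\Theta_{r,T}W(\xi_1\otimes\cdots\otimes\xi_k)=r^kW(T\xi_1\otimes\cdots\otimes T\xi_k),
\]
which converges in norm to $W(\xi_1\otimes\cdots\otimes\xi_k)$. With \eqref{eq:Theta}, this gives point--norm convergence on $A_q$. Next, $T^{\otimes k}$ commutes with permutations of the tensor factors, and so is a contraction for the $q$--inner product. The contractions $\bigoplus_{k\le n(r)}r^kT^{\otimes k}$ on the Fock space converge strongly to $1$, and by normality they send $x\Omega$ to $\Theta_{r,T}(x)\Omega$ for every $x\in M_q$. Since $\Omega$ is separating, the bounded net $\Theta_{r,T}(x)$ converges strongly, and hence weak$^*$, to $x$. As $\vp$ was arbitrary, the proof is complete.
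\end{proof}

We turn to group extensions, where hyperplanes take the place of the one--particle space. Let $X$ be a CAT(0) cube complex, not necessarily locally finite, with vertex set $X^0$ and set of hyperplanes $\Wc$. Write $\Wc(x,y)$ for the set of hyperplanes separating the vertices $x$ and $y$. Its cardinality is the edge path distance $d(x,y)$. A hyperplane is \emph{adjacent} to a vertex if it crosses an edge at that vertex, and it then crosses exactly one such edge. We refer to \cite{Sa,Ro} for the basic combinatorics. The analogue of (b) is the following estimate of Mizuta \cite{Mi}; see also Guentner and Higson \cite{GH}. We include a proof, to make clear that local finiteness plays no role.

\begin{prop}\label{prop:sphere}
Suppose that $X$ has dimension $D<\infty$, and let $\chi_k$ be the characteristic function of $\{(x,y)\colon d(x,y)=k\}$. Then $\|\chi_k\|_S\le3(2k+4)^D$.
\end{prop}

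\begin{proof}
Fix a vertex $o$, and write $m\le x$ when $\Wc(o,m)\subseteq\Wc(o,x)$. Order $\Wc(o,x)$ by inclusion of the half--spaces containing $o$. Then $m\mapsto\Wc(o,m)$ is a bijection from $\{m\colon m\le x\}$ onto the downward closed subsets of $\Wc(o,x)$. Let $\nu(m)$ be the number of maximal elements of $\Wc(o,m)$. These hyperplanes cross pairwise, so $\nu(m)\le D$.

For $0\le z\le1$, select the elements of $\Wc(o,x)$ independently, each with probability $1-z$. The downward closed set that they generate is $\Wc(o,m)$ with probability $z^{d(m,x)}(1-z)^{\nu(m)}$. Thus
\begin{equation}\label{eq:prob}
\sum_{m\le x}z^{d(m,x)}(1-z)^{\nu(m)}=1,
\end{equation}
and this polynomial identity holds for all $z\in\Cpx$.

Let $w$ be the median of $o$, $x$ and $y$. The vertices $m$ below both $x$ and $y$ are those below $w$, and they satisfy $d(m,x)+d(m,y)=d(x,y)+2d(m,w)$. Applying \eqref{eq:prob} to $w$ and $z^2$, we get
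\[
z^{d(x,y)}=\sum_{m\le x,\ m\le y}z^{d(m,x)}z^{d(m,y)}(1-z^2)^{\nu(m)}.
\]
This is a factorization through $\ell^2(X^0)$. For $|z|<1$, another use of \eqref{eq:prob} gives
\[
\|z^d\|_S\le\sup_x\sum_{m\le x}|z|^{2d(m,x)}|1-z^2|^{\nu(m)}
\le\left(\frac{|1-z^2|}{1-|z|^2}\right)^D\le\left(\frac2{1-|z|}\right)^D.
\]
Since $\chi_k$ is the $k$th Taylor coefficient of $z^d$, Cauchy's estimate on the circle of radius $(k+1)/(k+2)$ gives the result.
\end{proof}

When $N=G$ and $X$ is locally finite, the next theorem is the result of \cite{GH,Mi}.

\begin{thm}\label{thm:cube}
Let $G$ act on a finite dimensional CAT(0) cube complex $X$, and let $N$ be a normal subgroup of $G$. Suppose that, for every vertex $x$,
\begin{itemize}
\item[(i)] the stabilizer of $x$ in $N$ is finite, and
\item[(ii)] each $N$--orbit in $\Wc$ has only finitely many members adjacent to $x$.
\end{itemize}
Then $\Lambda(G)\le\Lambda(G/N)$. If $X$ is a tree, then {\rm(ii)} follows from {\rm(i)}.
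\end{thm}

\begin{proof}
In a tree the hyperplanes correspond to the edges. If $g\in N$ moves a given edge to one at $x$, then $g^{-1}x$ is one of its two endpoints, and (i) leaves finitely many possibilities for $g$. This proves the last assertion.

Put $Q=G/N$, and write $\bar g$ for the image of $g$ in $Q$. We may assume that $\Lambda(Q)<\infty$, so that $Q$ is exact. For a bounded real function $f$ on $\Wc$, define a kernel on $X^0$ by
\[
\gamma_f(x,y)=\prod_{h\in\Wc(x,y)}f(h).
\]
Suppose that $\|f\|_\infty\le1$. The factor contributed by a hyperplane $h$ is the pullback of the positive matrix $\left(\begin{smallmatrix}1&f(h)\\ f(h)&1\end{smallmatrix}\right)$ under the map which records the side of $h$ on which a vertex lies. So $\gamma_f$ is positive definite with diagonal $1$, and $\|\gamma_f\|_S=1$. By homogeneity, $\|\chi_k\gamma_f\|_S\le\|\chi_k\|_S\|f\|_\infty^k$ for all $f$. As in the proof of Theorem~\ref{main}, Lagrange interpolation and Proposition~\ref{prop:poly} show that $f\mapsto\chi_k\gamma_f$ is Lipschitz on the unit ball.

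Fix a vertex $o$, a finite set $F\subseteq G$, and numbers $C'>\Lambda(Q)$ and $\vp\in(0,1)$. Choose a finitely supported function $\phi$ on $Q$ with $\|\phi\|_{B_2}\le C'$, and $r\in(0,1)$, such that
\begin{equation}\label{eq:near}
|\phi(\bar g)\,r^{d(o,go)}-1|<\vp,\qquad g\in F.
\end{equation}
By Proposition~\ref{prop:sphere}, there is an integer $n\ge\max_{g\in F}d(o,go)$ with $\sum_{k>n}r^k\|\chi_k\|_S\le\vp$. For $\|f\|_\infty\le1$, the kernel
\[
\kappa_f=\sum_{k=0}^nr^k\chi_k\gamma_f=\gamma_{rf}-\sum_{k>n}r^k\chi_k\gamma_f
\]
has Schur norm at most $1+\vp$. Moreover, there is $L>0$ such that $\|\kappa_f-\kappa_{f'}\|_S\le L\|f-f'\|_\infty$ on the unit ball.

Take $S$ and $\delta$ from Theorem~\ref{thm:patch}, for $\phi$, $C=1+\vp$ and $\vp$. As $N$ is normal, $Q$ acts on the set $Y$ of $N$--orbits in $\Wc$. Apply Proposition~\ref{prop:qc} to the permutation representation on $\ell^2(Y)$, with $\Cc$ the set of finitely supported functions $Y\to[0,1]$, acting by multiplication. We obtain such a function $f$ with
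\[
\|sf-f\|_\infty\le\delta/L,\qquad s\in S,
\]
which is as close to $1$ as we wish on any prescribed finite subset of $Y$. Regard $f$ as an $N$--invariant function on $\Wc$, and define
\[
\psi(g)=\phi(\bar g)\,\kappa_f(o,go),\qquad g\in G.
\]
By \eqref{eq:near}, we may arrange that $|\psi(g)-1|<\vp$ for $g\in F$.

The support of $\psi$ is finite. Indeed, if $\psi(g)\ne0$, then $go$ is joined to $o$ by a path of length at most $n$ which crosses only hyperplanes from the finitely many orbits supporting $f$. By (ii), there are finitely many possibilities for $go$. There are also finitely many for $\bar g$, and by (i) each pair $(go,\bar g)$ comes from finitely many $g$.

To estimate the norm, let $T_a$ be Schur multiplication by $\kappa_{af}$ on $B(\ell^2(X^0))$, for $a\in Q$. These maps satisfy \eqref{eq:slow}, because $\|af-asf\|_\infty=\|f-sf\|_\infty$. Given $g_1,\ldots,g_m\in G$, put $a_i=\bar g_i$, so that
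\[
\psi(g_i^{-1}g_j)=\phi(a_i^{-1}a_j)\,\kappa_{a_if}(g_io,g_jo).
\]
Let $V\colon\Cpx^m\to\Cpx^m\otimes\ell^2(X^0)$ be the isometry $e_i\mapsto e_i\otimes\delta_{g_io}$. For a scalar matrix $b=[b_{ij}]$, the matrix $x=VbV^*$ satisfies
\[
[\phi(a_i^{-1}a_j)\,T_{a_i}(x_{ij})]=V\,[\psi(g_i^{-1}g_j)\,b_{ij}]\,V^*.
\]
Theorem~\ref{thm:patch} therefore gives $\|\psi\|_{B_2}\le(1+\vp)C'+\vp$. Since $F$, $C'$ and $\vp$ were arbitrary, $\Lambda(G)\le\Lambda(Q)$.
\end{proof}

Amalgams of amenable groups over a finite subgroup are weakly amenable by a theorem of Bo\.zejko and Picardello \cite{BP}. In the following corollary there is no restriction on the size of the edge groups.

\begin{cor}\label{cor:groups}
\mbox{}
\begin{itemize}
\item[(i)] If the fundamental group $G$ of a graph of groups has a homomorphism to a group $Q$ which is injective on each vertex group, then $\Lambda(G)\le\Lambda(Q)$.
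\item[(ii)] For every subgroup $\Sigma$ of a group $G$ and every automorphism $\theta$ of $G$, the double $G*_\Sigma G$ and the HNN extension
\[
\langle G,t\mid tht^{-1}=\theta(h),\ h\in\Sigma\rangle
\]
have constant $\Lambda(G)$.
\item[(iii)] Let $G$ act on a countable simple graph whose cliques have bounded size, and let $N$ be the right--angled Artin or Coxeter group of the graph. Then $\Lambda(N\rtimes G)=\Lambda(G)$.
\end{itemize}
\end{cor}

\begin{proof}
Recall that $\Lambda$ does not increase on passing to a subgroup. In (i), the kernel acts freely on the vertices of the Bass--Serre tree, so Theorem~\ref{thm:cube} applies. For (ii), apply (i) to the natural homomorphisms onto $G$ and $G\rtimes_\theta\Ints$. The latter group has constant $\Lambda(G)$ by \cite{SS}.

In (iii), the standard Cayley graph of $N$ is the $1$--skeleton of a CAT(0) cube complex whose dimension is the largest size of a clique. This is the universal cover of the Salvetti complex in the Artin case, and the Davis complex in the Coxeter case. The group $N\rtimes G$ acts on it, and $N$ acts freely on the vertices. All edges crossed by hyperplanes from a single $N$--orbit are labelled by the same generator, and at most two edges at a vertex carry a given label. Thus Theorem~\ref{thm:cube} applies again.
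\end{proof}

\section{Concluding remarks}

Theorem~\ref{main} does not extend to $q=1$. For the regular representation the crossed product is then $L(\Ints\wr G)$, whose constant is infinite for every nonamenable $G$, \cite{O2}. The same group shows that the bound on cliques in Corollary~\ref{cor:groups}(iii), and so the bound on dimension in Theorem~\ref{thm:cube}, cannot be omitted. In both proofs the word length has to be truncated before the quasi--central element is chosen, because the Lipschitz constant in \eqref{eq:Lip} depends on the length. Truncation with control of the norm is exactly what (b) and Proposition~\ref{prop:sphere} provide.

Hypothesis (i) of Theorem~\ref{thm:cube} is also needed. The group $\Ints^2\rtimes SL_2(\Ints)$ acts on a locally finite tree, with $\Ints^2$ acting trivially, and is not weakly amenable, \cite{O2}. We do not know whether hypothesis (ii) can be removed in dimension greater than one.

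Two further questions are not settled here. The proof of Theorem~\ref{thm:crit}(iii) depends on the constant being $1$, and we do not know whether $\Lambda(A\rtimes G)<\infty$ implies $\Lambda(A,\alpha)<\infty$. Also, Corollary~\ref{cor:groups}(iii) shows that $\Lambda({\mathbb F}\rtimes G)=\Lambda(G)$ when $G$ permutes a basis of the free group ${\mathbb F}$, but it does not cover general automorphisms. Our argument does not decide whether ${\mathbb F}_n\rtimes G$ is weakly amenable for every action of a weakly amenable group on a free group of finite rank.

\begin{thebibliography}{99}

\bibitem{AP} C.A.\ Akemann and G.K.\ Pedersen, \emph{Ideal perturbations of elements in $C^*$--algebras}, Math.\ Scand.\ \textbf{41} (1977), 117--139.

\bibitem{AD} C.\ Anantharaman-Delaroche, \emph{Amenable correspondences and approximation properties for von Neumann algebras}, Pacific J.\ Math.\ \textbf{171} (1995), 309--341.

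\bibitem{Ar} W.\ Arveson, \emph{Notes on extensions of $C^*$--algebras}, Duke Math.\ J.\ \textbf{44} (1977), 329--355.

\bibitem{Av} S.\ Avsec, \emph{Strong solidity of the $q$--Gaussian algebras for all $-1<q<1$}, arXiv:1110.4918.

\bibitem{ABW} S.\ Avsec, M.\ Brannan and M.\ Wasilewski, \emph{Complete metric approximation property for $q$--Araki--Woods algebras}, J.\ Funct.\ Anal.\ \textbf{274} (2018), 544--572.

\bibitem{BKS} M.\ Bo\.zejko, B.\ K\"ummerer and R.\ Speicher, \emph{$q$--Gaussian processes: non-commutative and classical aspects}, Comm.\ Math.\ Phys.\ \textbf{185} (1997), 129--154.

\bibitem{BP} M.\ Bo\.zejko and M.A.\ Picardello, \emph{Weakly amenable groups and amalgamated products}, Proc.\ Amer.\ Math.\ Soc.\ \textbf{117} (1993), 1039--1046.

\bibitem{BO} N.P.\ Brown and N.\ Ozawa, \emph{$C^*$--algebras and finite-dimensional approximations}, Graduate Studies in Mathematics 88, Amer.\ Math.\ Soc., 2008.

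\bibitem{CH} M.\ Cowling and U.\ Haagerup, \emph{Completely bounded multipliers of the Fourier algebra of a simple Lie group of real rank one}, Invent.\ Math.\ \textbf{96} (1989), 507--549.

\bibitem{DS} K.J.\ Dykema and R.R.\ Smith, \emph{The completely bounded approximation property for extended Cuntz--Pimsner algebras}, Houston J.\ Math.\ \textbf{31} (2005), 829--840.

\bibitem{GH} E.\ Guentner and N.\ Higson, \emph{Weak amenability of CAT(0)--cubical groups}, Geom.\ Dedicata \textbf{148} (2010), 137--156.

\bibitem{Ha} U.\ Haagerup, \emph{An example of a non nuclear $C^*$--algebra, which has the metric approximation property}, Invent.\ Math.\ \textbf{50} (1979), 279--293.

\bibitem{Hi} F.\ Hiai, \emph{$q$--deformed Araki--Woods algebras}, in: Operator algebras and mathematical physics (Constan\c ta, 2001), Theta, Bucharest, 2003, 169--202.

\bibitem{Ho} C.\ Houdayer, \emph{Structure of ${\rm II}_1$ factors arising from free Bogoljubov actions of arbitrary groups}, Adv.\ Math.\ \textbf{260} (2014), 414--457.

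\bibitem{HR} C.\ Houdayer and \'E.\ Ricard, \emph{Approximation properties and absence of Cartan subalgebra for free Araki--Woods factors}, Adv.\ Math.\ \textbf{228} (2011), 764--802.

\bibitem{HS} C.\ Houdayer and D.\ Shlyakhtenko, \emph{Strongly solid ${\rm II}_1$ factors with an exotic MASA}, Int.\ Math.\ Res.\ Not.\ (2011), 1352--1380.

\bibitem{Mc} A.\ McKee, \emph{Weak amenability for dynamical systems}, arXiv:1612.01758.

\bibitem{Mi} N.\ Mizuta, \emph{A Bo\.zejko--Picardello type inequality for finite-dimensional CAT(0) cube complexes}, J.\ Funct.\ Anal.\ \textbf{254} (2008), 760--772.

\bibitem{O1} N.\ Ozawa, \emph{Amenable actions and exactness for discrete groups}, C.\ R.\ Acad.\ Sci.\ Paris S\'er.\ I Math.\ \textbf{330} (2000), 691--695.

\bibitem{O2} N.\ Ozawa, \emph{Examples of groups which are not weakly amenable}, Kyoto J.\ Math.\ \textbf{52} (2012), 333--344.

\bibitem{OP} N.\ Ozawa and S.\ Popa, \emph{On a class of ${\rm II}_1$ factors with at most one Cartan subalgebra}, Ann.\ of Math.\ \textbf{172} (2010), 713--749.

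\bibitem{RX} \'E.\ Ricard and Q.\ Xu, \emph{Khintchine type inequalities for reduced free products and applications}, J.\ Reine Angew.\ Math.\ \textbf{599} (2006), 27--59.

\bibitem{Ro} M.A.\ Roller, \emph{Poc sets, median algebras and group actions}, Habilitationsschrift, Regensburg, 1998.

\bibitem{Sa} M.\ Sageev, \emph{Ends of group pairs and non-positively curved cube complexes}, Proc.\ London Math.\ Soc.\ \textbf{71} (1995), 585--617.

\bibitem{SS} A.M.\ Sinclair and R.R.\ Smith, \emph{The completely bounded approximation property for discrete crossed products}, Indiana Univ.\ Math.\ J.\ \textbf{46} (1997), 1311--1322.

\bibitem{W1} M.\ Wasilewski, \emph{$q$--Araki--Woods algebras: extension of second quantisation and Haagerup approximation property}, Proc.\ Amer.\ Math.\ Soc.\ \textbf{145} (2017), 5287--5298.

\bibitem{W2} M.\ Wasilewski, \emph{A simple proof of the complete metric approximation property for $q$--Gaussian algebras}, Colloq.\ Math.\ \textbf{163} (2021), 1--14.

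\end{thebibliography}

\end{document}
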